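\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\W}{\mathscr{W}}
\newcommand{\V}{\mathscr{V}}
\DeclareMathOperator{\Exact}{Exact}

\begin{document}

\title[A short proof on sumsets of Diophantine sets]{A short proof of Schleischitz's theorem on sumsets of Diophantine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a result of Erd\H{o}s on Liouville numbers, Schleischitz showed that almost every real number is a sum of two numbers with prescribed irrationality exponents $\lambda_0,\lambda_1>(5+\sqrt{17})/2$. He also bounded the Hausdorff dimension of the exceptional set and treated exact orders of approximation. We obtain all of this from one short nested interval argument, without digit expansions or continued fractions. The argument works whenever $\lambda=\min\{\lambda_0,\lambda_1\}>2$, and it decomposes every irrational number of exponent less than $\lambda$. Hence the exceptional set has dimension at most $2/\lambda$. This bound is attained when the larger exponent is infinite, which disproves a conjecture of Schleischitz.
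\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: irrationality exponent, exact approximation, sumset, Hausdorff dimension

Math Subject Classification 2020: 11J04, 11J82, 11J83\par}

\section{Hausdorff dimensions and irrationality exponents}

The theorem we reprove has an arithmetic part and a metric part. We first collect the standard facts that lead from one to the other. We write $\dim$ for Hausdorff dimension, $\dim_P$ for packing dimension and $|A|$ for the Lebesgue measure of a set $A$, see~\cite{falconer}. Lipschitz maps do not increase Hausdorff dimension. By Marstrand~\cite{mars} and Tricot~\cite{tricot}, non-empty Borel sets in Euclidean spaces satisfy
\begin{equation}\label{eq:prod}
\dim(A)+\dim(B)\le \dim(A\times B)\le \dim(A)+\dim_P(B).
\end{equation}

The irrationality exponent $\mu(\xi)$ is the supremum of all $\nu$ such that $|\xi-p/q|\le q^{-\nu}$ for infinitely many rationals $p/q$. For $2\le\lambda\le\mu\le\infty$ put
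\[
\W_{\lambda;\mu}=\{\xi\in\mathbb{R}:\lambda\le\mu(\xi)\le\mu\},\qquad \W_\lambda=\W_{\lambda;\lambda}.
\]
The set $\W_2$ has full Lebesgue measure, $\W_\infty$ consists of the Liouville numbers, and Jarn\'ik's theorem~\cite{jarnik} gives
\begin{equation}\label{eq:jarnik}
\dim(\W_{\lambda;\mu})=2/\lambda .
\end{equation}
We use $A\ll B$ and $A=O(B)$ synonymously. A set is $\sigma$-separated if distinct elements have distance at least $\sigma$.

\section{Sumsets of Liouville numbers and of Diophantine numbers}

Erd\H{o}s~\cite{erdos} proved $\W_\infty+\W_\infty=\mathbb{R}$ in two ways: by Baire category, and by dealing out blocks of digits alternately to the two summands. Schleischitz~\cite{js} carried the second method over to finite exponents, and further to the following finer classes.

\begin{definition}
Given $\Phi:\mathbb{N}\to(0,\infty)$, a real number $x$ belongs to $\Exact(\Phi)$ if $|x-p/q|\le\Phi(q)$ for infinitely many reduced fractions $p/q$, while for each $C\in(0,1)$ only finitely many reduced fractions satisfy $|x-p/q|\le C\Phi(q)$.
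\end{definition}

The main result of~\cite{js}, stated there as Theorems~3.4 and~3.6, is the following.

\begin{theorem}[Schleischitz]\label{old}
Let $\lambda_0,\lambda_1$ be real numbers with $\lambda:=\min\{\lambda_0,\lambda_1\}>\rho:=(5+\sqrt{17})/2$. Then
\[
\W_{\lambda_0}+\W_{\lambda_1}\supseteq\W_2,\qquad
\dim\big((\W_{\lambda_0}+\W_{\lambda_1})^c\big)\le\frac{2(2\lambda-1)}{\lambda^2-\lambda}<1.
\]
If $\Phi_i(q)\le q^{-\lambda_i}$ for $i=0,1$ and all large $q$, then also $\Exact(\Phi_0)+\Exact(\Phi_1)\supseteq\W_2$ and $\dim_P(\Exact(\Phi_i))=1$.
\end{theorem}

The proof in~\cite{js} splits a base $5$ expansion into blocks. It corrects the digits at the block ends, so that the truncations are reduced and approximate to the right order. Any other good approximation is located by continued fractions and excluded by optimising over two ranges of its denominator, which is where $\rho$ arises. Exact approximation needs a second, finer set of corrections. We know of no other proof, and the threshold $\rho$ is still the one quoted in~\cite{ghls}.

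\section{Sumsets and translates of exact approximation sets}

\subsection{Main results}\label{main}

As in the category proof of Erd\H{o}s, we regard a decomposition $\xi=x+(\xi-x)$ as a common point of two translated sets. Any finite number of translates can be handled at no extra cost.

\begin{theorem}\label{shift}
Let $n\ge1$, let $\lambda>2$ be real, and let $\Phi_0,\ldots,\Phi_{n-1}:\mathbb{N}\to(0,\infty)$ satisfy $\Phi_i(q)\le q^{-\lambda}$ for all large $q$. Let $\xi_0,\ldots,\xi_{n-1}$ be real numbers such that $\xi_i-\xi_j$ is irrational and $\mu(\xi_i-\xi_j)<\lambda$ whenever $i\ne j$. Then there is $x\in\mathbb{R}$ with
\[
x-\xi_i\in\Exact(\Phi_i),\qquad 0\le i\le n-1.
\]
\end{theorem}

The case $n=2$ gives the result on sumsets.

\begin{theorem}\label{sum}
{\rm(i)} If $\lambda,\Phi_0,\Phi_1$ are as in Theorem~\ref{shift}, then $\Exact(\Phi_0)+\Exact(\Phi_1)$ contains every irrational $\xi$ with $\mu(\xi)<\lambda$, and $\dim_P(\Exact(\Phi_i))=1$.

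{\rm(ii)} If $\lambda_0,\lambda_1\in(2,\infty]$ and $\lambda=\min\{\lambda_0,\lambda_1\}$, then $\W_{\lambda_0}+\W_{\lambda_1}$ contains every irrational $\xi$ with $\mu(\xi)<\lambda$, and
\begin{equation}\label{eq:exc}
\dim\big((\W_{\lambda_0}+\W_{\lambda_1})^c\big)\le 2/\lambda.
\end{equation}
\end{theorem}

This contains Theorem~\ref{old}. Indeed, $2/\lambda<2(2\lambda-1)/(\lambda^2-\lambda)$, and the latter quantity is less than $1$ for $\lambda>\rho$ because $\rho$ is the larger root of $\lambda^2-5\lambda+2$.

The idea is to delete, once and for all, every point that violates the lower bounds required for exact approximation. A closed set $F$ of positive measure remains. We then show that a random point with one approximation of the required quality lies in any given part of $F$ of positive measure with positive probability. Nested intervals finish the proof. The denominators used at successive steps need not be related, so there are no parameters to balance.

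Several ingredients have a history. Removing neighbourhoods of rationals and passing to thin annuli is the usual way to construct exactly approximable numbers, see Bugeaud~\cite{buge}, Bandi, Ghosh and Nandi~\cite{bgn}, and Guo, Hussain, Li and Schleischitz~\cite{ghls}. The last paper contains a count similar to Case~2 of our Lemma~\ref{tail}. Koivusalo, Levesley, Ward and Zhang~\cite{klwz} also work inside a fixed set of positive measure. Prime denominators are familiar from Kaufman~\cite{kaufman}, and Pollington~\cite{poll} used nested intervals and measure estimates to write real numbers as sums of $U$-numbers. What we add is the estimate of Lemma~\ref{tail}, which is uniform in the prime and controls all translates together.

\subsection{Sharpness and Cartesian products}\label{compl}

The results of this subsection are not needed for Theorem~\ref{sum}. In~\cite[Conjecture~2]{js} the dimension in \eqref{eq:exc} is predicted to be always $0$. In fact \eqref{eq:exc} is the best possible bound in terms of $\lambda$.

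\begin{theorem}\label{sharp}
For $2\le\lambda<\infty$ we have
\[
\dim\big((\W_\lambda+\W_\infty)^c\big)=\lim_{\lambda_1\to\infty}\dim\big((\W_\lambda+\W_{\lambda_1})^c\big)=2/\lambda .
\]
\end{theorem}

For completeness we also recover the product estimates of~\cite[Theorems~3.1--3.3]{js}. For an integer $b\ge2$, let $\theta_b$ be the exponent defined like $\mu$ with denominators restricted to powers of $b$, and put $\V_{\lambda,(b)}=\{x:\theta_b(x)=\lambda\}$. It is known that $\dim(\V_{\lambda,(b)})=1/\lambda$ for $1\le\lambda\le\infty$, see~\cite{bf,ab}.

\begin{proposition}\label{products}
Let $n\ge2$. If $2\le\lambda_i\le\mu_i\le\infty$ for $0\le i\le n-1$, then
\begin{equation}\label{eq:W}
\max\Big\{n-1,\sum_{i}\frac2{\lambda_i}\Big\}\le\dim\Big(\prod_{i}\W_{\lambda_i;\mu_i}\Big)\le n-1+\frac{2}{\max_i\lambda_i}.
\end{equation}
If $1\le\lambda_i\le\infty$ for $0\le i\le n-1$, then
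\begin{equation}\label{eq:V}
\max\Big\{n-1,\sum_{i}\frac1{\lambda_i}\Big\}\le\dim\Big(\prod_{i}\V_{\lambda_i,(b)}\Big)\le n-1+\frac{1}{\max_i\lambda_i}.
\end{equation}
\end{proposition}

These bounds are not new. Following Wang and Wu~\cite{ww}, the papers~\cite{ghls,hsw} even show that the upper bound in \eqref{eq:W} is the true value. They construct Cantor sets in the product space and do not address the decomposition of a given number.

\section{Proofs of results in \S~\ref{main}}

Assume the hypotheses of Theorem~\ref{shift}. Implied constants may depend on the data of that theorem, but never on the variables $k$ and $q$ below.

\underline{Separation}. Fix $\tau\in(2,\lambda)$ larger than all $\mu(\xi_i-\xi_j)$. There is $c\in(0,1]$ such that $|\xi_i-\xi_j-a/b|\ge cb^{-\tau}$ for all $i\neq j$ and all fractions $a/b$. Distinct rationals with denominators at most $M$ differ by at least $M^{-2}$. So for all $M\ge1$ and all $i,j$, equal or not,
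\begin{equation}\label{eq:sep}
\{\xi_i-\xi_j\}\cup\{a/b: a\in\mathbb{Z},\ 1\le b\le M\}\quad\text{is $cM^{-\tau}$-separated.}
\end{equation}

\underline{The set $F$}. Let $k_0\ge2$ be a large integer. For $k\ge k_0$ and $2^k\le v<2^{k+1}$ put
\[
\psi_j(v)=(1-1/k)\,\Phi_j(v).
\]
For each reduced fraction $u/v$ with such a denominator and each $j$, call the open interval with centre $\xi_j+u/v$ and radius $\psi_j(v)$ a \emph{hole of level $k$}. Its radius is less than $2^{-k\lambda}$. Let $F$ be the closed set of real numbers that lie in no hole. The holes of level $k$ cover a part of $[0,1]$ of measure $O(2^{k(2-\lambda)})$, so we may fix $k_0$ such that $|F\cap[0,1]|>0$.

\underline{A random point}. Given an index $i$ and a prime $q\ge2^{k_0}$, let $T_{i,q}=[\psi_i(q),\Phi_i(q)]$ and
\[
X=\xi_i+\frac pq+t .
\]
Here $p$ is uniform among the $q$ consecutive integers with $\xi_i+p/q\in[0,1)$, and $t$ is uniform in $T_{i,q}$ and independent of $p$.

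\begin{lemma}\label{tail}
The probability that $X$ lies in a hole of level $k$ is $O(k^{-2})$, uniformly in $q$.
\end{lemma}

\begin{proof}
It suffices to consider the holes belonging to one index $j$. Put $\alpha=\xi_i-\xi_j$ and $r=2^{-k\lambda}$. If $X$ lies in a hole of level $k$ with centre $\xi_j+u/v$, then
\begin{equation}\label{eq:hit}
|\alpha+t-w|<r,\qquad\text{where } w=\frac uv-\frac pq .
\end{equation}
We divide the holes into two classes. The randomness of $p$ avoids the first, and that of $t$ avoids the second.

\underline{Case 1}: $q\nmid v$ and $q>k^2$. Fix $t$. Suppose that two different values $p,p'$ both put $X$ in such a hole, giving numbers $w,w'$. The numerator of
\[
w-w'=\frac{q(uv'-u'v)-(p-p')vv'}{qvv'}
\]
is not divisible by the prime $q$, so $|w-w'|\ge 1/(4^{k+1}q)$. By \eqref{eq:hit}, at most $1+2r\cdot4^{k+1}q$ values of $p$ can occur. Their probability is at most
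\[
1/q+8\cdot2^{k(2-\lambda)}\ll k^{-2}.
\]

\underline{Case 2}: $q\mid v$ or $q\le k^2$. Now $w$ has denominator at most $M=k^22^{k+1}$. Also $q<2^{k+1}$, so $|T_{i,q}|\ge\delta/k$, where $\delta=\Phi_i(q)$.

We have $w\ne\alpha$. Otherwise $\alpha$ is rational, so $i=j$ and $u/v=p/q$, and then $v=q$ since $v>1$. But the distance from $X$ to the centre of this hole is $t\ge\psi_i(q)$, so $X$ is not in it.

Thus $0<|w-\alpha|<\delta+r$, and \eqref{eq:sep} leaves at most $2(\delta+r)M^\tau/c$ possibilities for $w$ in total. By \eqref{eq:hit}, each confines $t$ to a set of measure at most $\min\{\delta,2r\}$. Since $(\delta+r)\min\{\delta,2r\}\le3\delta r$, the probability is at most
\[
\frac k\delta\cdot\frac{6\delta rM^\tau}{c}\ll k^{2\tau+1}2^{k(\tau-\lambda)}\ll k^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shift}]
Call a compact interval $J\subseteq[0,1]$ \emph{good} if $|J\cap F|>0$.

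\textbf{Claim:} If $J$ is good, then for every $i$ and every sufficiently large prime $q$, it contains a good interval of the form $\xi_i+p/q+T_{i,q}$.

\underline{Proof of the claim}. Take a good interval $J'$ in the interior of $J$, and put $\eta=|J'\cap F|$. By Lemma~\ref{tail} there is $K$, independent of $q$, such that $X$ lies in a hole of level greater than $K$ with probability less than $\eta/2$. Removing the holes of level at most $K$ from $J'$ leaves a finite union of intervals $E$ with $|E|\ge\eta$. For fixed $t$, the values of $X$ are $q$ points of $[t,1+t)$ with spacing $1/q$, and $0<t<1/q$. So $X\in E$ with probability tending to $|E|$ as $q\to\infty$. Hence, for large $q$, we have $X\in J'\cap F$ with positive probability. This means that some interval $\xi_i+p/q+T_{i,q}$ meets $J'\cap F$ in positive measure. For large $q$ this interval is short enough to lie in $J$, and the claim follows.

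Starting from $[0,1]$, apply the claim repeatedly, with increasing primes $q$ and with $i$ running cyclically through $0,\ldots,n-1$. The resulting nested compact intervals all meet the closed set $F$, so they have a common point $x\in F$. For each $i$ there are infinitely many primes $q$ with
\[
0<x-\xi_i-p/q\le\Phi_i(q)
\]
for some $p$. As $\Phi_i(q)\to0$, only finitely many of these $p/q$ can be integers, and the others are reduced. On the other hand, $x\in F$ gives $|x-\xi_i-u/v|\ge\psi_i(v)$ for all reduced $u/v$ with $v\ge2^{k_0}$. Since $\psi_i(v)/\Phi_i(v)\to1$, we conclude that $x-\xi_i\in\Exact(\Phi_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sum}]
Apply Theorem~\ref{shift} with $\xi_0=0$ and $\xi_1=\xi$. Since $\Exact(\Phi_1)$ is symmetric about $0$, we get
\[
\xi=x+(\xi-x)\in\Exact(\Phi_0)+\Exact(\Phi_1).
\]
The sumset therefore contains $\W_2$, and as addition is Lipschitz, $\dim(\Exact(\Phi_0)\times\Exact(\Phi_1))\ge1$. Replace one of the two functions by $e^{-q}$. The corresponding factor lies in $\W_\infty$ and has dimension $0$, so the other has packing dimension $1$ by \eqref{eq:prod}. This proves (i).

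For (ii), take $\Phi_i(q)=q^{-\lambda_i}$, or $\Phi_i(q)=e^{-q}$ if $\lambda_i=\infty$, so that $\Exact(\Phi_i)\subseteq\W_{\lambda_i}$. By (i), applied with every real exponent in $(2,\lambda)$, the complement of the sumset lies in $\mathbb{Q}\cup\W_{\lambda;\infty}$. Now \eqref{eq:jarnik} gives \eqref{eq:exc}.
\end{proof}

\begin{remark}
No monotonicity of $\Phi_i$ was used. If unreduced fractions are admitted in the definition of $\Exact(\Phi)$, the theorems remain true: apply them to the functions $q\mapsto\max_{d\ge1}\Phi_i(dq)$, which obey the same upper bound.
\end{remark}

\section{Proofs of results in \S~\ref{compl}}

The obstruction behind Theorem~\ref{sharp} is that good approximations to $\xi$ survive the subtraction of a Liouville number, provided they occur often enough. Petruska~\cite{petruska} proved a result of this kind for strong Liouville numbers. We apply the idea to a much larger set.

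We use the following estimate from~\cite[Example~4.6]{falconer}. Let $[0,1]=E_0\supseteq E_1\supseteq\cdots$ be finite unions of disjoint closed intervals whose lengths tend to $0$. Suppose each interval of $E_{k-1}$ contains at least $m_k\ge2$ intervals of $E_k$, with gaps at least $\varepsilon_k$, where $0<\varepsilon_{k+1}<\varepsilon_k$. Then
\begin{equation}\label{eq:cantor}
\dim\Big(\bigcap_kE_k\Big)\ge\liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_k\varepsilon_k)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The upper bounds follow from \eqref{eq:exc}, and are trivial for $\lambda=2$. For the lower bounds fix $A>\omega>\lambda$, take $N_1$ large, and put $N_{k+1}=N_k^A$. Let $G$ be the set of $\xi$ such that for every $k$ some fraction $a/b$ satisfies
\begin{equation}\label{eq:G}
N_k\le b<2N_k,\qquad |\xi-a/b|\le N_k^{-\omega}.
\end{equation}
For fixed $k$, the intervals defined by \eqref{eq:G} for distinct rationals have gaps at least $\varepsilon_k=N_k^{-2}/8$. Counting only reduced fractions with prime denominator and using Chebyshev's estimate, we find that any interval of length $2N_{k-1}^{-\omega}$ contains at least $m_k$ of them, where $m_k\asymp N_k^2N_{k-1}^{-\omega}/\log N_k$. Keeping only $m_{k-1}$ in the numerator of \eqref{eq:cantor} gives
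\[
\dim(G)\ge\frac{2-\omega/A}{\omega}=\frac2\omega-\frac1A .
\]

Choose $B>0$ with $\omega B/(B+1)>\lambda$. Let $\xi\in G$ and $\mu(y)>\omega AB$. There are fractions with arbitrarily large $q$ and $|y-p/q|\le q^{-\omega AB}$. For each, choose $k$ with $q^B\le N_k<q^{AB}$, and then $a/b$ as in \eqref{eq:G}. We obtain
\[
\Big|\xi-y-\Big(\frac ab-\frac pq\Big)\Big|\le2N_k^{-\omega},\qquad bq<2N_k^{1+1/B}.
\]
So $\xi-y$ is rational or has exponent at least $\omega B/(B+1)$. In either case $\xi-y\notin\W_\lambda$. Therefore $G$ is disjoint from $\W_\lambda+\W_{\lambda_1}$ whenever $\omega AB<\lambda_1\le\infty$. Letting $A\to\infty$ and $\omega\to\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{products}]
Apart from the lower bounds $n-1$, everything follows from \eqref{eq:prod} and the dimensions of the factors.

For \eqref{eq:W} we may take $\mu_i=\lambda_i$. Each factor $\W_2$ contributes $1$ by \eqref{eq:prod}, so we may assume that all $\lambda_i>2$. With $\xi_0=0$, almost every $(\xi_1,\ldots,\xi_{n-1})$ satisfies $\xi_i-\xi_j\in\W_2$ for all $i\ne j$. Theorem~\ref{shift} then gives $x$ such that $x_i=x-\xi_i\in\W_{\lambda_i}$ for all $i$. Hence the Lipschitz map
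\[
(x_0,\ldots,x_{n-1})\longmapsto(x_0-x_1,\ldots,x_0-x_{n-1})
\]
sends the product onto a set of full measure in $\mathbb{R}^{n-1}$.

For \eqref{eq:V} a direct argument suffices. If $x$ is irrational, then $\theta_b(x)=1+\limsup_N r_N/N$, where $r_N$ is the length of the run of digits $0$, or of digits $b-1$, starting at place $N+1$ in base $b$. Put $L_m=2^{m^2}$ for $m\ge1$. For $m\equiv i \pmod n$, let $x_i\in[0,1]$ have digit $0$ at all places in the block $(L_m,\min\{\lambda_i,m\}L_m]$. Choose all other digits of $x_0,\ldots,x_{n-1}$ independently and uniformly.

By the Borel--Cantelli lemma, almost surely every run of equal free digits starting at a large place $N$ is shorter than $\sqrt N$. Since $mL_m\le L_{m+1}/2$, such runs cannot join two blocks, and they move the ends of a block only by a factor $1+o(1)$. Thus $\theta_b(x_i)=\lambda_i$ for all $i$, almost surely. At each place at most one of the $n$ digits is prescribed, so a $b$-adic cube of side $b^{-k}$ has probability at most $b^{-k(n-1)}$. The mass distribution principle~\cite[\S~4.1]{falconer} gives the bound $n-1$.
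\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} M. Amou, Y. Bugeaud. Exponents of Diophantine approximation and expansions in integer bases. \emph{J. Lond. Math. Soc.} 81 (2010), 297--316.

\bibitem{bgn} P. Bandi, A. Ghosh, D. Nandi. Exact approximation order and well-distributed sets. \emph{Adv. Math.} 414 (2023).

\bibitem{bf} I. Borosh, A. S. Fraenkel. A generalization of Jarn\'ik's theorem on Diophantine approximations. \emph{Indag. Math.} 34 (1972), 193--201.

\bibitem{buge} Y. Bugeaud. Sets of exact approximation order by rational numbers. \emph{Math. Ann.} 327 (2003), 171--190.

\bibitem{erdos} P. Erd\H{o}s. Representations of real numbers as sums and products of Liouville numbers. \emph{Michigan Math. J.} 9 (1962), 59--60.

\bibitem{falconer} K. Falconer. \emph{Fractal Geometry: Mathematical Foundations and Applications}. Second edition, Wiley, 2003.

\bibitem{ghls} J. Guo, M. Hussain, B. Li, J. Schleischitz. The Cartesian product of exact approximation sets. arXiv:2608.26818.

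\bibitem{hsw} M. Hussain, J. Schleischitz, B. Ward. Cartesian product of $\psi$-badly approximable sets. arXiv:2611.33553.

\bibitem{jarnik} V. Jarn\'ik. \"Uber die simultanen diophantischen Approximationen. \emph{Math. Z.} 33 (1931), 505--543.

\bibitem{kaufman} R. Kaufman. On the theorem of Jarn\'ik and Besicovitch. \emph{Acta Arith.} 39 (1981), 265--267.

\bibitem{klwz} H. Koivusalo, J. Levesley, B. Ward, X. Zhang. The dimension of the set of $\psi$-badly approximable points in all ambient dimensions: on a question of Beresnevich and Velani. \emph{Int. Math. Res. Not.} (2024).

\bibitem{mars} J. M. Marstrand. The dimension of Cartesian product sets. \emph{Proc. Cambridge Philos. Soc.} 50 (1954), 198--202.

\bibitem{petruska} G. Petruska. On strong Liouville numbers. \emph{Indag. Math. (N.S.)} 3 (1992), 211--218.

\bibitem{poll} A. D. Pollington. Sum sets and $U$-numbers. In: \emph{Number Theory with an Emphasis on the Markoff Spectrum}, Dekker, 1993.

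\bibitem{js} J. Schleischitz. Metric results on sumsets and Cartesian products of classes of Diophantine sets. \emph{Results Math.} 78 (2023). arXiv:2002.08228.

\bibitem{tricot} C. Tricot. Two definitions of fractional dimension. \emph{Math. Proc. Cambridge Philos. Soc.} 91 (1982), 57--74.

\bibitem{ww} B. Wang, J. Wu. Hausdorff dimension of the Cartesian product of limsup sets in Diophantine approximation. \emph{Trans. Amer. Math. Soc.} 377 (2024).

\end{thebibliography}

\end{document}
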